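\documentclass[12pt]{amsart}

\usepackage{fullpage,amsmath,amsfonts,amssymb,hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\symm}{\mathbf{S}}
\newcommand{\E}{\mathop{\bf E{}}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\lap}{\Delta_{\Z^d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{Convergence of the random Abelian sandpile at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Abelian sandpile started from any stationary, ergodic, integrable configuration has a deterministic scaling limit, and we give a formula for the effective operator. This removes the high density and boundedness hypotheses from a theorem of Bou-Rabee. It also confirms his prediction that a random sandpile which does not become recurrent has a subquadratic odometer.

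For independent heights we find the sharp moment condition for uniform convergence of the odometer. For bounded independent heights we prove a rate of convergence, which is algebraic in the plane and logarithmic in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

A {\it sandpile} \cite{BTW,Dhar} assigns an integer number of chips to each site of $\Z^d$, with negative values standing for holes. A site holding at least $2d$ chips may {\it topple} by passing a chip along each of its edges. A finitely supported sandpile becomes stable after finitely many topplings. The number of topplings at each site, called the {\it odometer}, is the same for every order of toppling.

W. Pegden and C. Smart \cite{PS13} proved that the odometer of a single large pile converges, after rescaling, to the solution of an elliptic obstacle problem. A. Bou-Rabee \cite{BR} proved the analogous theorem for stationary, ergodic initial states, by adapting the homogenization method of S. Armstrong and C. Smart \cite{AS}. His theorem assumes that the heights are bounded and that their mean exceeds $2d-1$. The second assumption makes the stabilized sandpile recurrent, which is the source of the comparison principle in his proof. He observes that some sandpiles of lower density can also be treated, namely those which become recurrent for another reason and those with mean less than $d$. For the exploding sandpiles left over he predicts subquadratic growth of the odometer \cite[Section 9.3]{BR}. A rate of convergence is known for certain deterministic planar sandpiles with piecewise quadratic limits \cite{PS20}. The random case is left open in \cite[Section 9.4]{BR}.

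For an example, put four chips on each site of a large disc in $\Z^2$ independently with probability $p$, and leave the other sites empty. The theorem of \cite{BR} applies only when $p>3/4$. If the heights are independent Poisson variables, it does not apply for any value of the mean. We show that all of these sandpiles have scaling limits.

In general, let $d\ge2$, let $\eta:\Z^d\to\Z$ be stationary and ergodic, and let $W\subset\R^d$ be a nonempty bounded open set whose boundary has measure zero. Put $W_n=\Z^d\cap nW$. Let $v_n$ be the odometer of $\eta1_{W_n}$ on $\Z^d$ and let $s_n$ be the resulting stable sandpile. Their rescalings are $\bar v_n(x)=n^{-2}v_n(\lfloor nx\rfloor)$ and $\bar s_n(x)=s_n(\lfloor nx\rfloor)$. For a symmetric matrix $M$, define
\begin{equation}\label{eq:Fbar}
\begin{split}
\bar F_\eta(M):=\inf\{t\in\R:\ &\mbox{almost surely there is $u:\Z^d\to\Z$ with}\\
&\mbox{$\lap u+\eta\le2d-1$ and $u(y)\ge\tfrac12y^T(M-tI)y$ on $\Z^d$}\}.
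\end{split}
\end{equation}
For $\eta\equiv0$ this is the operator $\bar F_0$ of the single source sandpile.

\begin{theorem}\label{thm:main}
Suppose that $\E|\eta(0)|<\infty$. Then $\bar F_\eta$ is finite, and almost surely $\bar v_n$ converges in $L^1(\R^d)$ to the deterministic, compactly supported function
\begin{equation}\label{eq:obstacle}
\bar v=\min\{w\in C(\R^d): w\ge0,\ \bar F_\eta(D^2w)\le0\mbox{ in $W$},\ \bar F_0(D^2w)\le0\mbox{ in $\R^d$}\},
\end{equation}
where the inequalities hold in the viscosity sense. Almost surely $\bar s_n$ converges weakly in $L^1(\R^d)$ to
\[
s=\Delta\bar v+\E(\eta(0))1_W\in L^\infty(\R^d).
\]
In particular $s\le2d-1$ and $\int s=|W|\E(\eta(0))$. If $\eta$ is bounded below, then $\bar s_n\to s$ weakly-$*$ in $L^\infty(\R^d)$.
\end{theorem}

Integrability cannot be dropped; see Section \ref{sec:conclusion}. Isolated tall piles can spoil uniform convergence, and the next result says exactly when they do so for independent heights that are bounded below. Let $\omega(t)=t\log(1+t)$ if $d=2$ and $\omega(t)=t^{d/2}$ if $d\ge3$.

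\begin{theorem}\label{thm:uniform}
Almost surely $\bar v_n\to\bar v$ uniformly in each of the following cases.
\begin{enumerate}
\item $d=2$ and $\E\omega(|\eta(0)|)<\infty$.
\item $d\ge3$ and $\E|\eta(0)|^p<\infty$ for some $p>d/2$.
\item $d\ge3$, $\eta$ is i.i.d., and $\E\omega(|\eta(0)|)<\infty$.
\end{enumerate}
Conversely, if $\eta$ is i.i.d., bounded below, and $\E\omega(|\eta(0)|)=\infty$, then $\limsup_n\|\bar v_n\|_\infty=\infty$ almost surely.
\end{theorem}

The number $\bar F_\eta(0)$ decides whether the limit is trivial. This proves the prediction mentioned above.

\begin{cor}\label{cor:dichotomy}
Let $\E|\eta(0)|<\infty$. If $\bar F_\eta(0)\le0$, then $\bar v\equiv0$. If $\bar F_\eta(0)>0$, then
\[
\bar v(x)\ge\tfrac12\bar F_\eta(0)\dist(x,\partial W)^2\quad\mbox{for $x\in W$}.
\]
For bounded $\eta$, almost surely, $\max v_n=o(n^2)$ in the first case, and in the second case $s_n$ is recurrent in $W_n$ outside a boundary layer of width $o(n)$. This last statement also holds if chips leaving $W_n$ are discarded.
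\end{cor}

Our final result is quantitative.

\begin{theorem}\label{thm:rate}
Let $\eta$ be i.i.d.\ with $|\eta|\le K$, and let $W$ be a Lipschitz domain. There are $C,c>0$, depending on $d$, $K$ and $W$, such that for $n\ge1$ and $0<\delta<1$,
\begin{equation}\label{eq:rate}
\Prob\left(\|\bar v_n-\bar v\|_\infty>\delta\right)\le Cn^Ce^{-c\,\theta(\delta)n^d},\qquad
\theta(\delta)=\begin{cases}\delta^{16}&\mbox{if $d=2$,}\\ \exp(-C\delta^{-3d-3})&\mbox{if $d\ge3$.}\end{cases}
\end{equation}
Thus the error is almost surely $O(n^{-1/8}(\log n)^{1/16})$ if $d=2$ and $O((\log n)^{-1/(3d+3)})$ if $d\ge3$. In every dimension, if $m_n(x)$ is a median of $\bar v_n(x)$, then
\begin{equation}\label{eq:fluct}
\Prob\left(|\bar v_n(x)-m_n(x)|>\delta\right)\le4e^{-c\delta^{2d}n^d}.
\end{equation}
\end{theorem}

Two observations drive the proofs. First, the sites at which a paraboloid can touch a stabilizing function from below form a stationary set, and $\bar F_\eta$ marks the threshold at which this set acquires positive density. The ordinary ergodic theorem then suffices for homogenization, whatever the density of sand. Second, $N$ extra chips at distinct sites of a ball of radius $L$ can be absorbed with $O(LN^{1/d})$ topplings per site. This lets us truncate unbounded heights, and it lets us use concentration of measure in place of uniform ellipticity.

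\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes notation and collects estimates for the Laplacian. Section \ref{sec:sandpiles} contains the deterministic facts about sandpiles, and Section \ref{sec:overview} sketches the argument. In Section \ref{sec:local} we introduce a finite volume version of $\bar F_\eta$ and prove that it converges. Section \ref{sec:effective} studies the effective equation. Theorems \ref{thm:main} and \ref{thm:uniform} and the corollary are proved in Section \ref{sec:proof}, and Theorem \ref{thm:rate} in Section \ref{sec:rate}. Section \ref{sec:conclusion} gives examples and an open problem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We write $\N=\{0,1,\dots\}$ and $\lap u(x)=\sum_{y\sim x}(u(y)-u(x))$, and we reserve $\Delta$ for the distributional Laplacian on $\R^d$. For $A\subset\Z^d$, the outer vertex boundary is $\partial A$, and $\bar A=A\cup\partial A$. The open Euclidean ball $B_r(z)$ is taken in $\Z^d$ or $\R^d$ according to context, and $B_r=B_r(0)$. For lattice functions $u_n$ we put $\bar u_n(x)=n^{-2}u_n(\lfloor nx\rfloor)$. The space of symmetric matrices is $\symm^d$, and $q_M(x)=\frac12x^TMx$. A {\it quadratic} is a polynomial of degree at most two. The positive constants $C$ and $c$ may change at each occurrence.

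Call $F:\symm^d\to\R$ {\it normalized} if it is nondecreasing and $F(M+tI)=F(M)+t$. Such an $F$ is $1$-Lipschitz for the operator norm. A continuous $u$ satisfies $F(D^2u)\le0$ in the viscosity sense if $F(D^2\phi)\le0$ whenever $\phi$ is a quadratic and $u-\phi$ has a local minimum. It is enough to test strict minima. The opposite inequality is defined with maxima. Both inequalities pass to locally uniform limits of $u$ and $F$.

\subsection{Assumptions}
The law of $\eta$ is always invariant and ergodic under translations of $\Z^d$. Further hypotheses are stated where they are used, and bounds on $\eta$ are understood to be deterministic. We use the ergodic theorem in the following form. If $f(\eta)$ is integrable, then almost surely, for all bounded $U\subset\R^d$ with $|\partial U|=0$ and all $\varphi\in C(\R^d)$,
\[
L^{-d}\sum_{x\in\Z^d\cap LU}f(\eta(x+\cdot))\varphi(x/L)\to\E f(\eta)\int_U\varphi\qquad\mbox{as $L\to\infty$}.
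\]

\subsection{Estimates for the Laplacian}
The facts in the next two paragraphs are standard; see \cite{LL,GT,PS13}. The Green's function $G_L$ of $-\lap$ in $B_L$ satisfies
\begin{equation}\label{eq:green}
G_L(x,y)\le\begin{cases}C\log\frac{CL}{1+|x-y|}&\mbox{if $d=2$,}\\ C(1+|x-y|)^{2-d}&\mbox{if $d\ge3$,}\end{cases}\qquad\sum_yG_L(x,y)\le CL^2,
\end{equation}
and the first bound is sharp at $x=y=0$. We write $G_Lf=\sum_yG_L(\cdot,y)f(y)$. If $|u_n|\le Cn^2$ and $|\lap u_n|\le C$ in $nU$, with $U$ open, then a subsequence of $\bar u_n$ converges locally uniformly in $U$ to a continuous function. On the lattice or in the continuum, a function supported in $B_L$ whose Laplacian is bounded by $\Lambda$ is $C\Lambda L$-Lipschitz.

A function with bounded Laplacian lies in $W^{2,p}_{loc}$ for all $p<\infty$ and is twice differentiable almost everywhere. Fix a smooth radial probability density $\rho$ supported in $B_1$, and let $\rho_r=r^{-d}\rho(\cdot/r)$. Convolution with $\rho_r$ does not change the fundamental solution outside $B_r$. Hence, if $g$ is the Newtonian potential of a compactly supported function bounded by $\Lambda$,
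\begin{equation}\label{eq:moll}
|g-g*\rho_r|\le C\Lambda r^2,\qquad|D^3(g*\rho_r)|\le C\Lambda/r.
\end{equation}

We call $x\in B_R$ a {\it contact point} of $g:\bar B_R\to\R$ if some affine function lies below $g$ on $\bar B_R$ and agrees with it at $x$. The following is a form of the Alexandroff-Bakelman-Pucci estimate.

\begin{lemma}\label{lem:abp}
Let $g$ be a function on a lattice ball $\bar B_R$, $R\ge1$, or a continuous function on a closed ball $\bar B_R\subset\R^d$. Suppose its Laplacian is at most $\Lambda>0$ in $B_R$, and $\min_{\partial B_R}g\ge\min g+a$ with $a>0$. Then the set of contact points at which $g\le\min g+a/2$ has cardinality, respectively measure, at least $c_d(a/\Lambda R)^d$.
\end{lemma}

\begin{proof}
If $|p|\le a/8R$, a minimizer of $g(x)-p\cdot x$ satisfies $g(x)\le\min g+a/2$, so it belongs to the set in question. On the lattice, the slopes $p$ arising at one point lie in a box whose sides are the $d$ second differences of $g$ there. These are nonnegative and sum to at most $\Lambda$, so the box has volume at most $\Lambda^d$. For smooth $g$ on $\R^d$ we have $0\le D^2g\le\Lambda I$ at contact points, and the area formula applies. For continuous $g$, mollify, and note that interior limits of contact points are contact points.
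\end{proof}

As in \cite{PS13}, this gives a comparison principle.

\begin{lemma}\label{lem:comparison}
Let $F_x$, $x\in B_R$, be normalized operators. Let $v,w\in C(\bar B_R)$, with $\Delta v$ bounded, $\Delta w$ bounded above, and $v\le w$ on $\partial B_R$. Suppose that for almost every $x\in\{v>w\}$ we have $F_x(D^2v(x))\ge0$, and $F_x(D^2\phi)\le0$ for every quadratic $\phi$ such that $w-\phi$ has a local minimum at $x$. Then $v\le w$.
\end{lemma}

\begin{proof}
If $\delta=\max(v-w)>0$, apply Lemma \ref{lem:abp} to $w-v-\delta|x|^2/4R^2$ with $a=\delta/2$. This gives a set of contact points of positive measure inside $\{v>w\}$. Choose one, $x$, at which the hypotheses hold and $v$ is twice differentiable. A quadratic with Hessian $D^2v(x)+(\delta/4R^2)I$ touches $w$ from below at $x$, a contradiction.
\end{proof}

Taking one of $v,w$ to be a quadratic, we see that for functions with bounded Laplacian the viscosity inequalities are equivalent to the same inequalities almost everywhere.

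\section{Sandpiles}\label{sec:sandpiles}

In this section $\eta:\Z^d\to\Z$ is deterministic.

\subsection{Solutions and supersolutions}
A {\it supersolution} for $\eta$ in $A$ is a function $u:\bar A\to\Z$ with $\lap u+\eta\le2d-1$ in $A$. No sign is imposed on $u$, so supersolutions are preserved by adding affine functions with integer coefficients. A supersolution $u$ in a finite set $A$ is a {\it solution} if, for every $A'\subset A$, every supersolution $w$ in $A'$ with $w\ge u$ on $\partial A'$ satisfies $w\ge u$ in $A'$. These are the recurrent functions of \cite{PS20}. The least action principle \cite{FLP} states that the odometer is the least nonnegative supersolution in $\Z^d$.

\begin{prop}\label{prop:solutions}
Let $A\subset\Z^d$ be finite.
\begin{enumerate}
\item There is a solution in $A$ with any prescribed integer values on $\partial A$.
\item If $u$ is a solution in $A$, then $s=\lap u+\eta$ is recurrent in $A$: each nonempty $A'\subset A$ contains a site $x$ with at most $s(x)$ neighbors in $A'$. In particular $s\ge0$, and $\sum_{A'}s$ is at least the number of edges inside $A'$.
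\item The odometer $v$ of a finitely supported $\eta$ is a solution in $\{v>0\}$, and on $\Z^d$ it satisfies $\min(\eta,0)\le\lap v+\eta\le2d-1$.
\end{enumerate}
\end{prop}

\begin{proof}
If $u$ is a supersolution in a set containing $A'$, and $w$ is a supersolution in $A'$ with $w\ge u$ on $\partial A'$, then replacing $u$ by $\min(u,w)$ in $A'$ gives a supersolution.

(1) Supersolutions with the given boundary values exist: add to any integer extension a suitable multiple of the expected exit time from $A$, which is rational. They are bounded below by the maximum principle and closed under minima. The least one is a solution.

(2) If the condition failed for $A'$, then $u-1_{A'}$ would be a supersolution in $A'$. Deleting sites one at a time gives the bound on the sum.

(3) Let $w$ be a supersolution in $A'\subset\{v>0\}$ with $w\ge v$ on $\partial A'$, and suppose $m=\max_{A'}(v-w)\ge1$. Replacing $v$ by $\min(v,w+m-1)\ge v-1$ in $A'$ contradicts the least action principle. The lower bound on $\lap v+\eta$ follows from (2) where $v>0$, and from $\lap v\ge0$ where $v=0$.
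\end{proof}

The spread of a sandpile is controlled by its total mass.

\begin{lemma}\label{lem:support}
If $\eta$ is supported in $B_\ell$, $\ell\ge1$, and $\sum\eta_+\le m\ell^d$ with $m\ge1$, then its odometer $v$ is supported in $B_{C\ell}$, where $C$ depends only on $d$ and $m$.
\end{lemma}

\begin{proof}
Define $T$ by $T\ell=1+\max\{|x|:v(x)>0\}$. We may assume $v\not\equiv0$ and $T\ge4$. Since $\lap v\ge-\eta_+$, \eqref{eq:green} gives $v\le G_{T\ell}\eta_+\le b:=C_dm\ell^2\log T$ outside $B_{2\ell}$. Let $k=\lceil3\ell+\sqrt b\rceil$. The function $(k-x_1)_+^2$ has Laplacian at most $2$, so it is a supersolution in $\{v>0,\ x_1>3\ell\}$. It dominates $v$ on the boundary of this set. Hence $v=0$ where $x_1\ge k$. The same holds in every coordinate direction, so $T\le C_d(1+\sqrt{m\log T})$, and $T$ is bounded.
\end{proof}

\subsection{Absorbing extra chips}
The next lemma rests on the fact that a tropical hypersurface of degree $O(N^{1/d})$ passes through any $N$ points; compare \cite{RST}. Tropical curves were linked to perturbations of the maximal stable planar sandpile by N. Kalinin and M. Shkolnikov \cite{KS}; see \cite{KLSS} for the limit of many points.

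\begin{lemma}\label{lem:absorb}
Let $L\ge1$, $f:B_L\to\N$ and $N=\sum f$. There is $w:\bar B_L\to\N$ with
\[
\lap w\le-f\mbox{ in $B_L$}\qquad\mbox{and}\qquad w\le G_Lf+C_dLN^{1/d}.
\]
If $f\le1$, the term $G_Lf$ can be omitted.
\end{lemma}

\begin{proof}
Suppose first that $f$ is the indicator of $\{x_1,\dots,x_N\}$, with $N\ge1$. Choose a set $P\subset\Z^d$ of $N+1$ vectors of length at most $CN^{1/d}$. The $N$ linear equations
\[
\sum_{p\in P}a_p2^{p\cdot x_j}=0,\qquad j=1,\dots,N,
\]
have a nonzero rational solution. Let $\nu$ be the $2$-adic valuation and put
\[
w_0(x)=\min\{\nu(a_p)+p\cdot x:a_p\ne0\}.
\]
This function is concave, $CN^{1/d}$-Lipschitz, and integer valued on $\Z^d$. In a vanishing sum the least valuation occurs at least twice. So at $x_j$ the minimum is attained by two vectors $p,p'$, with $p_i>p_i'$ for some $i$. The second difference of $w_0$ at $x_j$ in direction $e_i$ is then at most $p_i'-p_i\le-1$. All second differences are nonpositive, so $w=w_0-\min_{\bar B_L}w_0$ is as required.

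For general $f$, stabilize $f$ in $B_L$, discarding the chips that leave. The final sandpile $g$ satisfies $0\le g\le2d-1$ and is supported on at most $N$ sites. The odometer is $G_L(f-g)\le G_Lf$. Add to it $2d-1$ times the function constructed above for the support of $g$.
\end{proof}

Suppose that two sandpiles $\eta,\eta'$ and their odometers $v,v'$ are supported in $B_L$, and that $w:\bar B_L\to\N$ satisfies $\lap w\le-|\eta-\eta'|$ in $B_L$. Then $v'+w$ is a nonnegative supersolution for $\eta$ in $B_L$. By Proposition \ref{prop:solutions}(3) and symmetry,
\begin{equation}\label{eq:perturb}
|v-v'|\le w\quad\mbox{in $B_L$}.
\end{equation}

\section{Method overview}\label{sec:overview}

We treat the sandpile as a monotone finite difference scheme in the sense of Barles and Souganidis \cite{BS}. There are three steps.
\begin{enumerate}
\item For bounded $\eta$, define an operator $F_L$ which records the paraboloids that can touch a supersolution in a ball of radius $L$, and show that $F_L\to\bar F_\eta$. Convergence of the odometer follows.
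\item Use Lemma \ref{lem:absorb} to show that truncating $\eta$ changes both the odometer and $\bar F_\eta$ only slightly.
\item For independent heights, use Lemma \ref{lem:absorb} again to show that $F_L$ concentrates at $\bar F_\eta$. Then compare the odometer with a mollified solution of the effective equation.
\end{enumerate}
The idea of locating an effective operator by the density of a contact set is due to Caffarelli, Souganidis and Wang \cite{CSW}, and counting supporting slopes is central to \cite{AS,BR}. The last step follows the outline of Caffarelli and Souganidis \cite{CS}. Their regularity estimate requires uniform ellipticity, and Lemma \ref{lem:smooth} takes its place.

\section{A finite volume operator}\label{sec:local}

\subsection{The definition of $F_L$}
For $L\ge1$, $z\in\Z^d$ and $M\in\symm^d$, let $F_L(z,M)$ be the infimum of those $t\in\R$ for which there are a supersolution $u$ for $\eta$ in $B_L(z)$ and a vector $p\in\R^d$ with
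\begin{equation}\label{eq:FL}
u(y)\ge u(z)+p\cdot(y-z)+q_{M-tI}(y-z)\quad\mbox{for all $y\in\partial B_L(z)$}.
\end{equation}
It depends only on the values of $\eta$ in $B_L(z)$.

\begin{lemma}\label{lem:FL}
The following hold for every $\eta:\Z^d\to\Z$.
\begin{enumerate}
\item $F_L(z,\cdot)$ is a normalized operator. It is unchanged by adding to $M$ a symmetric integer matrix of trace zero.
\item Let $\phi$ be a quadratic with Hessian $M$. If $u$ is a supersolution in $B_L(z)$ and $u-\phi$ attains its minimum over $\bar B_L(z)$ at $z$, then $F_L(z,M)\le0$. If $u$ is a solution and $u-\phi$ attains its maximum at $z$, then $F_L(z,M)\ge-2\sqrt d/L$.
\item Changing $\eta$ by at most $2K$ at each of $N$ sites changes $F_L(z,M)$ by at most $C_dKN^{1/d}/L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $z=0$.

(1) Supersolutions exist, so $F_L<\infty$. If \eqref{eq:FL} holds, the difference of its two sides attains its minimum over $\bar B_L$ in $B_L$. Thus $\tr M-dt\le2d-1-\min_{B_L}\eta$, and $F_L>-\infty$. The normalization is clear. If $H\in\symm^d$ has integer entries and trace zero, then $q_H(y)-\frac12\sum_iH_{ii}y_i$ is integer valued and harmonic, and may be added to $u$.

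(2) The first claim is immediate. For the second, suppose \eqref{eq:FL} holds for a supersolution $w$ and some $t<-2\sqrt d/L$. After adding an integer affine function we have $w(0)=u(0)-1$ and $|p-D\phi(0)|\le\sqrt d$. For $y\in\partial B_L$,
\[
w(y)-u(y)\ge-1-\sqrt d\,|y|-t|y|^2/2>-1.
\]
By integrality $w\ge u$ on $\partial B_L$. As $u$ is a solution, this contradicts $w(0)<u(0)$.

(3) Add $2Kw$ to $u$, where $w$ is given by Lemma \ref{lem:absorb} for the indicator of the changed sites.
\end{proof}

\subsection{The contact set}
For now $\bar F_\eta$ takes values in $[-\infty,\infty]$. By definition it is nondecreasing and satisfies $\bar F_\eta(M+tI)=\bar F_\eta(M)+t$. For $1\le R\le\infty$, let $\cC_R(M)$ be the set of $x\in\Z^d$ for which there are a supersolution $u$ in $B_R(x)$ and a quadratic $\phi$ with Hessian $M$ such that $u\ge\phi$ on $\bar B_R(x)$ and $u(x)=\phi(x)$. These are stationary random sets, and they decrease as $R$ grows.

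\begin{lemma}\label{lem:contact}
We have $\cC_\infty(M)=\bigcap_{R<\infty}\cC_R(M)$, and
\[
\bar F_\eta(M)<0\ \Longrightarrow\ \Prob(0\in\cC_\infty(M))>0\ \Longrightarrow\ \bar F_\eta(M)\le0.
\]
If $\eta$ is bounded, then $\bar F_\eta$ is finite.
\end{lemma}

\begin{proof}
Suppose $u_R,\phi_R$ witness $0\in\cC_R(M)$ for each finite $R$. Adding integer affine functions, we may assume $u_R(0)=0$ and $D\phi_R(0)\in[0,1)^d$. Then $u_R$ is bounded below at each site, uniformly in large $R$. The inequality
\[
\sum_{y\sim x}u_R(y)\le2du_R(x)+2d-1-\eta(x)
\]
gives upper bounds by induction on the distance from the origin. A pointwise subsequential limit shows that $0\in\cC_\infty(M)$.

If $\bar F_\eta(M)<0$, there is almost surely a supersolution $u$ in $\Z^d$ with $u-q_M\to\infty$. A minimizer of $u-q_M$ lies in $\cC_\infty(M)$, so stationarity gives the first implication. If $\Prob(0\in\cC_\infty(M))>0$, then by ergodicity there is almost surely a supersolution in $\Z^d$ lying above a quadratic with Hessian $M$. For any $t>0$, it lies above $q_{M-tI}$ once we add a large integer. This is the second implication.

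Let $|\eta|\le K$. For large integers $k$, the function $-k|y|^2$ is a supersolution, so $\bar F_\eta<\infty$. If $\cC_\infty(M)\ne\emptyset$, then $\tr M\le2d-1+K$, so $\bar F_\eta>-\infty$.
\end{proof}

\subsection{Convergence of $F_L$}

\begin{prop}\label{prop:consistency}
If $\eta$ is bounded below, then almost surely, for all $M\in\symm^d$ and $T>0$,
\[
\liminf_{L\to\infty}\min_{|z|\le TL}F_L(z,M)\ge\bar F_\eta(M).
\]
If $\eta$ is bounded, then also $\limsup_{L\to\infty}\max_{|z|\le TL}F_L(z,M)\le\bar F_\eta(M)$.
\end{prop}

\begin{proof}
By monotonicity and the normalization it suffices to consider rational $M$. We work on the event that the ergodic theorem holds for the indicator of $\cC_R(M')$, for all rational $M'$ and all $R\in\{1,2,\dots,\infty\}$.

\subsubsection*{Step 1}
Suppose the lower bound fails. Then there are rational $t$ and $\delta>0$ with $t+\delta<\bar F_\eta(M)$, and arbitrarily large $L$ such that $F_L(z,M)<t$ for some $|z|\le TL$. Put $M'=M-(t+\delta)I$ and take $u,p$ as in \eqref{eq:FL}. The function
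\[
u(y)-u(z)-p\cdot(y-z)-q_{M'}(y-z)
\]
vanishes at $z$ and is at least $\delta L^2/2$ on $\partial B_L(z)$. Its Laplacian is bounded above independently of $L$. By Lemma \ref{lem:abp} it has at least $cL^d$ contact points. For fixed $R$, all but $O(L^{d-1})$ of these lie in $\cC_R(M')\cap B_{(T+1)L}$. The ergodic theorem gives $\Prob(0\in\cC_R(M'))\ge c$, with $c$ independent of $R$. By Lemma \ref{lem:contact}, $\bar F_\eta(M')\le0$, contrary to the choice of $t$ and $\delta$.

\subsubsection*{Step 2}
Let $\eta$ be bounded, let $t>\bar F_\eta(M)$ be rational, and put $M'=M-tI$. By Lemma \ref{lem:contact} and the ergodic theorem, every $z$ with $|z|\le TL$ is within distance $o(L)$ of some $x\in\cC_\infty(M')$, uniformly in $z$. Let $u\ge\phi$ be witnesses for $x$ and let $\ell=2|x-z|+2$. Replace $u$ in $B_\ell(x)$ by the solution with the same boundary values. The result $\tilde u\le u$ is again a supersolution in $\Z^d$.

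Let $h\ge0$ be harmonic in $B_\ell(x)$ with boundary values $u-\phi$. Since $\lap(u-\phi)\le C$ and $u(x)=\phi(x)$, we have $h(x)\le C\ell^2$. The Harnack inequality gives $h(z)\le C\ell^2$. By Proposition \ref{prop:solutions}(2), $\lap(\tilde u-\phi)\ge-C$ in $B_\ell(x)$, so
\[
(\tilde u-\phi)(z)\le h(z)+C\ell^2=o(L^2).
\]
On $\partial B_L(z)$ we have $\tilde u=u\ge\phi$. Hence $F_L(z,M)-t=F_L(z,M')\le o(1)$.
\end{proof}

\section{The effective equation}\label{sec:effective}

\subsection{Bounded heights}

\begin{lemma}\label{lem:limits}
Let $\eta$ be bounded. Almost surely the following holds. Suppose $U\subset\R^d$ is bounded and open, $u_n$ is a supersolution in $\Z^d\cap nU$, and along a subsequence $\bar u_n\to u\in C(U)$ locally uniformly. Then $\bar F_\eta(D^2u)\le0$ in $U$. If the $u_n$ are solutions, then in $U$
\[
\bar F_\eta(D^2u)=0\qquad\mbox{and}\qquad d\le\Delta u+\E(\eta(0))\le2d-1.
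\]
\end{lemma}

\begin{proof}
Let $\phi$ be a quadratic such that $u-\phi$ has a strict minimum over $\bar B_{2r}(a)\subset U$ at $a$. Minimizers $z_n$ of $u_n-n^2\phi(\cdot/n)$ over $B_{2rn}(na)$ satisfy $z_n/n\to a$. By Lemma \ref{lem:FL}(2), $F_{rn}(z_n,D^2\phi)\le0$ for large $n$. Proposition \ref{prop:consistency} gives $\bar F_\eta(D^2\phi)\le0$. For solutions, maxima are treated in the same way. Finally, by Proposition \ref{prop:solutions}(2), the average of $\lap u_n+\eta$ over a cube of side $k$ lies in $[d-d/k,2d-1]$. Pass to the limit in the sense of distributions and let $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:dirichlet}
Let $|\eta|\le K$. For each $g\in C(\R^d)$ there is a unique $h\in C(\bar B_1)$ with bounded Laplacian such that $\bar F_\eta(D^2h)=0$ in $B_1$ and $h=g$ on $\partial B_1$. It satisfies $d\le\Delta h+\E(\eta(0))\le2d-1$. If $u_n$ is the solution in $B_n$ with boundary values $\lceil n^2g(\cdot/n)\rceil$, then almost surely $\max_{B_n}|u_n-n^2h(\cdot/n)|=o(n^2)$.
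\end{lemma}

\begin{proof}
Since $|\lap u_n|\le2d+K$, the function $u_n$ is within $C((n+1)^2-|x|^2)$ of the harmonic extension of its boundary values. After rescaling, these extensions converge uniformly to the harmonic extension of $g|_{\partial B_1}$. So every subsequence of the rescaled $u_n$ has a uniformly convergent subsequence, with a limit in $C(\bar B_1)$ equal to $g$ on $\partial B_1$. Now apply Lemmas \ref{lem:limits} and \ref{lem:comparison}.
\end{proof}

\subsection{Dependence on the law}

\begin{prop}\label{prop:stability}
If $(\eta,\eta')$ is jointly stationary and ergodic and $m=\E(\eta'(0)-\eta(0))_+$ is finite, then
\begin{equation}\label{eq:stability}
\bar F_{\eta'}\le\bar F_\eta+C_d(m+m^{1/d}).
\end{equation}
If $\E|\eta(0)|<\infty$, then $\bar F_\eta$ is a normalized operator, and for all $M\in\symm^d$,
\begin{equation}\label{eq:trace}
d\le\tr M+\E(\eta(0))-d\,\bar F_\eta(M)\le2d-1.
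\end{equation}
\end{prop}

\begin{proof}
Let $f=(\eta'-\eta)_+$ and $\xi=2d-1+f$. The function $w\ge0$ given by Lemma \ref{lem:absorb} for $f$ in $B_{2L}$ is a supersolution for $\xi$. By \eqref{eq:green} and the ergodic theorem, its average over $B_L$ is at most $C_d(m+m^{1/d}+o(1))L^2$. Choose $z\in B_L$ at which $w$ is at most this average. For the field $\xi$ we then have $F_L(z,0)\le2w(z)/L^2$. Since $\xi$ is bounded below, Proposition \ref{prop:consistency} gives $\bar F_\xi(0)\le C_d(m+m^{1/d})$. The sum of a supersolution for $\eta$ and one for $\xi$ is a supersolution for $\eta'$, so \eqref{eq:stability} follows from \eqref{eq:Fbar}.

For bounded $\eta$, apply Lemma \ref{lem:dirichlet} with $g=q_{M-\bar F_\eta(M)I}$. Then $h=g$, and the bound on $\Delta h$ is \eqref{eq:trace}. For integrable $\eta$, let
\begin{equation}\label{eq:trunc}
\eta^K=\max(-K,\min(\eta,K)),\qquad f_K=|\eta-\eta^K|,\qquad m_K=\E f_K(0),
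\end{equation}
for $K\in\N$. Since $m_K\to0$, \eqref{eq:stability} shows that $\bar F_\eta$ is finite and that $\bar F_{\eta^K}\to\bar F_\eta$ uniformly.
\end{proof}

\section{Proof of convergence}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $F_x=\bar F_\eta$ for $x\in W$ and $F_x=\bar F_0$ otherwise. Say that $v$ {\it solves the limit problem} for $\eta$ if it is continuous, nonnegative and compactly supported, has bounded Laplacian, and satisfies
\[
F_x(D^2v)\le0\mbox{ in $\R^d\setminus\partial W$},\qquad F_x(D^2v)=0\mbox{ in $\{v>0\}\setminus\partial W$}.
\]
Since $|\partial W|=0$, Lemma \ref{lem:comparison} shows that there is at most one solution.

Let $v_n^K$ be the odometer of $\eta^K1_{W_n}$, with $\eta^K$ as in \eqref{eq:trunc}. By Lemma \ref{lem:support} and the ergodic theorem, there is a deterministic integer $R$ such that almost surely, for large $n$, the ball $B_{Rn}$ contains $W_n$ and the supports of $v_n$ and of every $v_n^K$.

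\subsubsection*{Step 1}
Fix $K$. By Proposition \ref{prop:solutions}(3), $|\lap v_n^K|\le2d+|\eta^K|$. Hence every subsequence of $\bar v_n^K$ has a uniformly convergent subsequence. By the ergodic theorem, its limit $\bar v^K$ satisfies
\begin{equation}\label{eq:lapbound}
|\Delta\bar v^K|\le2d+\E|\eta(0)|.
\end{equation}
If $\bar v^K>0$ on the closure of a ball $U$, then eventually $v_n^K$ is positive in $nU$, and so is a solution there. Apply Lemma \ref{lem:limits} to $\eta^K$ in $W$ and to the zero field outside $\bar W$. It shows that $\bar v^K$ solves the limit problem for $\eta^K$. By uniqueness, $\bar v^K$ is deterministic and $\bar v_n^K\to\bar v^K$ uniformly, almost surely.

\subsubsection*{Step 2}
By \eqref{eq:lapbound}, the functions $\bar v^K$ are uniformly Lipschitz, and they are supported in $\bar B_R$. Since $\bar F_{\eta^K}\to\bar F_\eta$ uniformly, every limit point as $K\to\infty$ solves the limit problem for $\eta$. So this problem has a solution $\bar v$, and $\bar v^K\to\bar v$ uniformly. By Lemma \ref{lem:absorb}, \eqref{eq:perturb} and the ergodic theorem, for fixed $K$,
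\begin{equation}\label{eq:truncerror}
|v_n-v_n^K|\le G_{Rn}f_K+C(m_K^{1/d}+o(1))n^2\quad\mbox{in $B_{Rn}$},
\end{equation}
with $C$ independent of $K$. Summing over $B_{Rn}$ and using \eqref{eq:green}, we get
\[
\limsup_{n\to\infty}\|\bar v_n-\bar v^K\|_{L^1}\le C(m_K+m_K^{1/d}).
\]
Letting $K\to\infty$ proves that $\bar v_n\to\bar v$ in $L^1$.

As $s_n=\lap v_n+\eta1_{W_n}$, summation by parts shows that $\bar s_n\to s$ as distributions. The bounds $\min(\eta,0)\le s_n\le2d-1$ and the ergodic theorem make $\bar s_n$ uniformly integrable, and the supports are bounded. So the convergence is weak in $L^1$. If $\eta$ is bounded below, then $\bar s_n$ is uniformly bounded and the convergence is weak-$*$.

\subsubsection*{Step 3}
It remains to prove \eqref{eq:obstacle}. By \eqref{eq:trace}, any $w$ in the class on its right side satisfies $\Delta w\le2d-1$ in the viscosity sense, hence as a distribution. Lemma \ref{lem:comparison} gives $w\ge\bar v$. We check that $\bar v$ belongs to the class. If $\bar F_\eta(0)\le0$, then the zero function solves the limit problem and lies in the class, because $\bar F_0(0)\le0$. Otherwise \eqref{eq:trace} gives $\E(\eta(0))>d$, and then
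\[
d\,\bar F_\eta(M)\ge\tr M-d+1>d\,\bar F_0(M).
\]
Thus $\bar F_0(D^2\bar v)\le0$ almost everywhere in $\R^d$, and therefore in the viscosity sense. \qed

\subsection{Proof of Theorem \ref{thm:uniform}}
By \eqref{eq:truncerror}, uniform convergence follows once we show that, almost surely,
\begin{equation}\label{eq:potential}
\lim_{K\to\infty}\limsup_{L\to\infty}L^{-2}\max G_Lf_K=0,
\end{equation}
where $L$ runs over the integers.

In case (1), use the inequality $ab\le a\log(1+a)+e^b$, valid for $a,b\ge0$, with $a=\lambda f_K(y)$ and $b=\log(CL/(1+|x-y|))$. By \eqref{eq:green} and the ergodic theorem, the upper limit in \eqref{eq:potential} is at most
\[
C\E\big(f_K(0)\log(1+\lambda f_K(0))\big)+C/\lambda.
\]
Let $K\to\infty$ and then $\lambda\to\infty$. In case (2), H\"older's inequality bounds the upper limit by $C(\E f_K(0)^p)^{1/p}$.

In case (3), call $y\in B_L$ {\it tall} if $|\eta(y)|>L^{15/8}$. This has probability at most $CL^{-15d/16}$. The probability that two tall sites are within distance $L^{1/2}$ is at most $CL^{-3d/8}$, which is summable. By the Borel-Cantelli lemma and the Chernoff bound, for large $L$ there is no such pair and there are at most $L^{d/8}$ tall sites. The moment assumption also gives $\max_{B_L}|\eta|=o(L^2)$ almost surely. So the tall sites contribute at most
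\[
C\big(1+L^{d/8}L^{-(d-2)/2}\big)\,o(L^2)=o(L^2)
\]
to $G_Lf_K(x)$, uniformly in $x$. The contribution of the other sites is a sum of independent variables with values in $[0,CL^{15/8}]$ and total mean $\mu\le Cm_KL^2$. It exceeds $2\mu+L^{31/16}$ with probability at most $\exp(-cL^{1/16})$. A union bound over $x$ and the Borel-Cantelli lemma give \eqref{eq:potential}.

For the converse let $\gamma_n=G_n(0,0)$. Since $v_n$ is a nonnegative supersolution and $\eta$ is bounded below, the maximum principle in $B_n(x)$ gives
\[
v_n(x)\ge\gamma_n\eta(x)-Cn^2\quad\mbox{for $x\in W_n$}.
\]
If $\E\omega(|\eta(0)|)=\infty$, then $\sum_j2^{jd}\Prob(\gamma_{2^j}\eta(0)>\lambda4^j)=\infty$ for every $\lambda>0$. Choose a ball $B\subset W$ whose dilates $2^jB$ are disjoint. By the second Borel-Cantelli lemma, for infinitely many $j$ some $x\in2^jB$ has $\gamma_{2^j}\eta(x)>\lambda4^j$. Hence $\limsup_n\|\bar v_n\|_\infty\ge\lambda-C$ for every $\lambda$. \qed

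\subsection{Proof of Corollary \ref{cor:dichotomy}}
We saw in Step 3 that $\bar v=0$ when $\bar F_\eta(0)\le0$. Otherwise, for $r<\dist(x,\partial W)$, compare $\bar v$ in $B_r(x)$ with $\frac12\bar F_\eta(0)(r^2-|\cdot-x|^2)$, which solves $\bar F_\eta=0$. This gives the lower bound.

For bounded $\eta$ the convergence is uniform. So $\max v_n=o(n^2)$ in the first case. In the second, $v_n>0$ in $W_n$ outside a layer of width $o(n)$, and $s_n$ is recurrent there by Proposition \ref{prop:solutions}.

If chips leaving $W_n$ are discarded, the odometer is the least nonnegative supersolution in $W_n$. It is at most $v_n$, which settles the first case. Proposition \ref{prop:solutions}(3) holds for it in $W_n$, with the same proof. By Lemma \ref{lem:limits}, its subsequential limits are nonnegative and satisfy $\bar F_\eta\le0$ in $W$. They therefore obey the same lower bound, which settles the second case. \qed

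\section{A rate of convergence}\label{sec:rate}

In this section $\eta$ is i.i.d.\ and $|\eta|\le K$. The zero field is a special case. We use the following inequality of Talagrand \cite[Proposition 2.1.1]{Tal}. If two sets $A,A'$ in a product of $m$ probability spaces are at Hamming distance at least $k$, then
\begin{equation}\label{eq:talagrand}
\Prob(A)\Prob(A')\le e^{-k^2/m}.
\end{equation}

\subsection{A rate for the operator}
In every dimension, $F_L$ converges at rate $L^{-1/2}$, up to a logarithm.

\begin{prop}\label{prop:cell}
There are $C,c>0$, depending on $d$ and $K$, such that for $L\ge1$ and $\eps>0$,
\[
\Prob\Big(\sup_{M\in\symm^d}|F_L(0,M)-\bar F_\eta(M)|>\eps\Big)\le CL^Ce^{-c\eps^{2d}L^d}.
\]
\end{prop}

\begin{proof}
We may assume that $\eps L$ exceeds a large constant, as the bound is trivial otherwise. By Lemma \ref{lem:FL}(1) and Proposition \ref{prop:consistency}, $F_L(0,\cdot)-\bar F_\eta$ is $2$-Lipschitz, and it is invariant under adding multiples of $I$ and integer matrices of trace zero. So the supremum can be taken over a fixed bounded set. Using a net of mesh $1/L$, it suffices to treat a single $M$, and we may assume $\bar F_\eta(M)=0$.

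Let $u_n$ be the solution in $B_n$ with boundary values $\lceil q_M\rceil$. By Lemma \ref{lem:dirichlet}, $u_n-q_M=o(n^2)$. By \eqref{eq:trace}, $|\lap(u_n-q_M)|\le C$. Lemma \ref{lem:abp} shows that for large $n$ each of the two functions
\[
\pm(u_n-q_M)+|x|^2/2L
\]
has at least $c(n/L)^d$ contact points. Let $z$ be one with $B_L(z)\subset B_n$. Lemma \ref{lem:FL}(2) gives $\pm F_L(z,M)\le C/L$, with the corresponding sign. Letting $n\to\infty$ in the ergodic theorem, we obtain
\[
\Prob(\pm F_L(0,M)\le C/L)\ge cL^{-d}
\]
for each sign. By Lemma \ref{lem:FL}(3), this event is at Hamming distance at least $c(\eps L)^d$ from the event $\{\pm F_L(0,M)>\eps/2\}$. Now apply \eqref{eq:talagrand} with $m=|B_L|$.
\end{proof}

\subsection{Mollifying solutions}
The effective operator need not be convex or concave, so mollification need not preserve either differential inequality. We show that it nearly preserves the equation on most of the domain. In the plane we apply the divergence structure of the determinant to difference quotients, a device used by \v Sver\'ak \cite{Sv}. Let
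\[
r_0(\eps)=\eps^3\mbox{ if $d=2$},\qquad r_0(\eps)=\eps^{d+1+2J}\mbox{ with $J=\lceil\eps^{-3d-2}\rceil$ if $d\ge3$}.
\]

\begin{lemma}\label{lem:smooth}
Let $F$ be normalized and let $F(D^2h)=0$ in $B_1$. Suppose that $\|\Delta h\|_{L^\infty(B_1)}+\|D^2h-M_0\|_{L^2(B_1)}\le\Lambda$ for some $M_0\in\symm^d$. For $0<\eps<1/10$ there is $r\in[r_0(\eps),\eps^{d+1}]$ such that $\psi=h*\rho_r$ satisfies
\begin{equation}\label{eq:psi}
|\psi-h|\le Cr^2,\qquad|\Delta\psi|\le\Lambda,\qquad|D^3\psi|\le C/r\qquad\mbox{in $B_{1-\eps/2}$},
\end{equation}
and
\begin{equation}\label{eq:bad}
\left|\{x\in B_{1-\eps}:|F(D^2\psi(x))|>C\eps\}\right|\le C\eps^d.
\end{equation}
The constant $C$ depends only on $d$ and $\Lambda$.
\end{lemma}

\begin{proof}
Note that $|\tr M_0|\le C$. Replacing $h$ by $h-q_{M_0}$ and $F$ by $F(\cdot+M_0)$, we may assume $M_0=0$. Write $h$ as the Newtonian potential of $1_{B_1}\Delta h$ plus a harmonic function. The Hessian of the harmonic part is bounded in $L^2(B_1)$, so its third derivatives are at most $C\eps^{-1-d/2}$ in $B_{1-\eps/2}$. With \eqref{eq:moll}, this proves \eqref{eq:psi} for every $r\le\eps^{d+1}$. Put $H=1_{B_1}D^2h$.

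\subsubsection*{The case $d=2$}
Take $r=\eps^3$. Fix $x\in B_{1-\eps/2}$ and let $\bar H=D^2\psi(x)$ and $\tau=F(\bar H)$. For almost every $y\in B_r$ we have $F(H(x-y))=0=F(\bar H-\tau I)$. Since $F$ is normalized, the difference of these two matrices is neither positive definite nor negative definite. Hence
\[
0\ge\det(H(x-y)-\bar H+\tau I)=\det(H(x-y)-\bar H)+\tau\tr(H(x-y)-\bar H)+\tau^2.
\]
Integrate against $\rho_r(y)$. The trace term drops out. As $\det$ is a quadratic form, we get
\begin{equation}\label{eq:det}
F(D^2\psi(x))^2\le-\frac12\iint\det D^2f_{y,y'}(x)\,\rho_r(y)\rho_r(y')\,dy\,dy',
\end{equation}
where $f_{y,y'}=h(\cdot-y)-h(\cdot-y')$. Let $\chi\ge0$ be smooth, supported in $B_{1-\eps/2}$, and equal to $1$ on $B_{1-\eps}$, with $|D^2\chi|\le C\eps^{-2}$. For $f\in W^{2,2}$ we have, as distributions,
\[
\det D^2f=\partial_{12}(\partial_1f\,\partial_2f)-\tfrac12\partial_{11}\big((\partial_2f)^2\big)-\tfrac12\partial_{22}\big((\partial_1f)^2\big).
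\]
Therefore
\[
\Big|\int\chi\det D^2f_{y,y'}\Big|\le C\eps^{-2}\int_{B_{1-\eps/2}}|Df_{y,y'}|^2\le C\eps^{-2}r^2\|H\|_{L^2}^2\le C\eps^4.
\]
Integrating \eqref{eq:det} against $\chi$ gives $\int_{B_{1-\eps}}F(D^2\psi)^2\le C\eps^4$. Chebyshev's inequality yields \eqref{eq:bad}.

\subsubsection*{The case $d\ge3$}
Let $r_j=\eps^{d+1+2j}$. The Fourier transform of $\rho$ has bounded variation along rays, so Plancherel's theorem gives $\sum_j\|H*\rho_{r_j}-H*\rho_{r_{j+1}}\|_{L^2}^2\le C$. Choose $0\le j<J$ such that $E=H*\rho_{r_j}-H*\rho_{r_{j+1}}$ satisfies $\|E\|_{L^2}^2\le C/J$. Put $r=r_j$ and $\ell=\eps r$, so that $r_{j+1}=\eps\ell$.

Call $x\in B_{1-\eps}$ {\it bad} if $|E|>\eps$ somewhere in $B_\ell(x)$. By \eqref{eq:psi}, $E$ is $C/(\eps\ell)$-Lipschitz in $B_{1-\eps/2}$. Thus $\int_{B_{2\ell}(x)}|E|^2\ge c\eps^{2d+2}\ell^d$ at every bad point. By Fubini's theorem, the bad set has measure at most $C\eps^{-2d-2}/J\le C\eps^d$.

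If $x$ is not bad, then in $B_\ell(x)$ the Hessian of $h*\rho_{\eps\ell}$ is within $C\eps$ of $D^2\psi(x)$, and $|h-h*\rho_{\eps\ell}|\le C\eps^2\ell^2$. Hence $|h-\phi|\le C_1\eps\ell^2$ in $B_\ell(x)$ for a quadratic $\phi$ with Hessian $D^2\psi(x)$. The functions $h-\phi\pm3C_1\eps|\cdot-x|^2$ have an interior minimum and maximum respectively. The equation for $h$ then gives $|F(D^2\psi(x))|\le6C_1\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}
Let $V=n^2\bar v(\cdot/n)$. By Lemma \ref{lem:support} there is a deterministic $R\ge2$ such that $B_{(R-1)n}$ contains $W_n$ and the supports of $v_n$ and $V$. Both functions are $Cn$-Lipschitz and have bounded lattice Laplacian. For $V$, the latter follows from \eqref{eq:moll} with $r=1$.

By Lemma \ref{lem:absorb} and \eqref{eq:perturb}, changing $k$ of the heights in $W_n$ changes $v_n$ by at most $Cnk^{1/d}$. So \eqref{eq:fluct} follows from \eqref{eq:talagrand}.

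In proving \eqref{eq:rate} we may assume that $\delta$ is small. With small constants $c_1,c_2$ to be chosen, put
\[
\kappa=\frac{\delta}{8R^2},\qquad N=c_1\delta^dn,\qquad\eps=c_2\delta,\qquad L=\eps\,r_0(\eps)N.
\]
Then $\eps^{2d}L^d\ge c\,\theta(\delta)n^d$. In particular the bound is trivial unless $L\ge1/\eps$, which we now assume. Then $\delta n$ is large, and $\|\bar v_n-\bar v\|_\infty>2\delta$ implies that, for some sign $\sigma\in\{-1,1\}$,
\begin{equation}\label{eq:event}
\min_{\Z^d}\sigma(v_n-V)\le-\delta n^2.
\end{equation}
We will show that \eqref{eq:event} forces
\begin{equation}\label{eq:goal}
|F_L(y,M)-\bar F_\xi(M)|>\eps\quad\mbox{for some $y\in B_{Rn}$ and $M\in\symm^d$},
\end{equation}
where $\xi$ is either $\eta$ or the zero field, and $F_L$ is computed from $\xi$. Proposition \ref{prop:cell} and a union bound then give \eqref{eq:rate}, and the almost sure rates follow from the Borel-Cantelli lemma. The constants $C,c$ in the three steps below do not depend on $c_1,c_2$.

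\subsubsection*{Step 1}
We first move away from $\partial W$. Apply Lemma \ref{lem:abp} to $\sigma(v_n-V)-\kappa|x|^2/2$ in $B_{Rn}$, with $a=\delta n^2/2$. There are at least $c(\delta n)^d$ contact points at which $\sigma(v_n-V)\le-\delta n^2/2$. Since $W$ is Lipschitz, at most $CNn^{d-1}$ sites lie within $3N$ of $n\partial W$. If $c_1$ is small, one of these contact points, $z$, lies farther away. There is thus an affine function $P$ with
\begin{equation}\label{eq:well}
\sigma(v_n-V)(y)\ge P(y)+\kappa|y-z|^2/2\quad\mbox{on $\bar B_N(z)$, with equality at $z$}.
\end{equation}
In $B_{2N}(z)$ the initial sandpile agrees with a field $\xi\in\{\eta,0\}$. Put $F=\bar F_\xi$. The larger of $v_n(z)$ and $V(z)$ is at least $\delta n^2/2$. By the Lipschitz bound, that function is positive in $B_{2N}(z)$ if $c_1$ is small. So $F(D^2V)=0$ there if $\sigma=1$, and $v_n$ is a solution for $\xi$ there if $\sigma=-1$.

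\subsubsection*{Step 2}
Next we replace $V$ by a smooth function. Let $g(x)=N^{-2}V(z+Nx)$. By \eqref{eq:moll} with $r=1$, the function $g$ is within $C$, on $B_2$, of the second order Taylor polynomial of $g*\rho_1$ at the origin. The interior $W^{2,2}$ estimate gives $\|D^2g-M_0\|_{L^2(B_1)}\le C$, where $M_0$ is the Hessian of this polynomial.

Let $h$ solve $F(D^2h)=0$ in $B_1$ with $h=g$ on $\partial B_1$, as in Lemma \ref{lem:dirichlet}. By Lemma \ref{lem:comparison}, $h\le g$, with equality if $\sigma=1$. In both cases $\sigma(g-h)\le0$. Since $g-h$ has bounded Laplacian and vanishes on $\partial B_1$,
\[
|g-h|\le C(1-|x|),\qquad\|D^2(g-h)\|_{L^2(B_1)}\le C.
\]
Take $\psi$ from Lemma \ref{lem:smooth} and set $\Psi(y)=N^2\psi((y-z)/N)$. In $B_{(1-\eps)N}(z)$ we have $|\Delta\Psi|\le C$ and
\begin{equation}\label{eq:third}
|D^3\Psi|\le\frac{C}{r_0(\eps)N}=\frac{C\eps}L.
\end{equation}

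\subsubsection*{Step 3}
Let $B'=B_{(1-3\eps)N}(z)$ and define, on $\bar B'$,
\[
\Gamma(y)=\sigma(v_n-\Psi)(y)-P(y)-\kappa|y-z|^2/4.
\]
Its lattice Laplacian is bounded by $C$. By \eqref{eq:well} and Step 2,
\[
\Gamma(z)\le C\eps N^2,\qquad\Gamma\ge(\kappa/8-C\eps)N^2\quad\mbox{on $\partial B'$}.
\]
If $c_2$ is small, Lemma \ref{lem:abp} provides at least $c(\delta N)^d$ contact points of $\Gamma$. Discard those $y$ with $B_L(y)\not\subset B'$. There are at most $CLN^{d-1}\le C(\eps N)^d$ of them. Discard also those with $|F(D^2\Psi(y))|>C_2\eps$, for a large constant $C_2$. By \eqref{eq:third}, $D^2\Psi$ varies by at most $C\eps$ on a unit cube, so \eqref{eq:bad} shows that there are at most $C(\eps N)^d$ of these. If $c_2$ is small, a contact point $y$ remains.

By \eqref{eq:third}, $\Psi$ is within $C\eps|\cdot-y|^2$ of its second order Taylor polynomial at $y$ on $\bar B_L(y)$. Hence there is a quadratic $\phi$ with Hessian
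\[
M=D^2\Psi(y)+\sigma(\kappa/2-C\eps)I
\]
such that $\sigma(v_n-\phi)$ attains its minimum over $\bar B_L(y)$ at $y$. Lemma \ref{lem:FL}(2) gives $\sigma F_L(y,M)\le2\sqrt d\,\eps$. On the other hand, $\sigma F(M)\ge\kappa/2-C\eps$. If $c_2$ is small, these two inequalities imply \eqref{eq:goal}. \qed

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Infinite mean}
Suppose $\eta$ is bounded below and $\E(\eta(0))=\infty$. Then $v_n\ge v_n^K$ for large $K$, and $\bar F_{\eta^K}(0)\to\infty$ by \eqref{eq:trace}. Corollary \ref{cor:dichotomy}, applied to $\eta^K$, shows that $\bar v_n\to\infty$ at every point of $W$. So Theorem \ref{thm:main} fails without integrability.

\subsection{Stabilizability}
A sandpile on all of $\Z^d$ is stabilizable exactly when it has a nonnegative supersolution. By \eqref{eq:Fbar}, $\eta$ is stabilizable if $\bar F_\eta(0)<0$ and explodes if $\bar F_\eta(0)>0$. Both behaviors occur when $\bar F_\eta(0)=0$. The constant field $2d-1$ is one example. For the other, take $\eta(x)=2d-1+(-1)^{x_1+U}$, with $U$ uniform on $\{0,1\}$. The supersolution $\lfloor(x_1+U)/2\rfloor$ and \eqref{eq:trace} show that $\bar F_\eta(0)=0$. A finite odometer would be a $2$-periodic function of $x_1$. Its Laplacian would take values $2k$ and $-2k$ with $k\in\Z$, and stability would force $2k+1=0$. This sandpile therefore explodes, although its scaling limit is zero.

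\subsection{The effective operator need not be the Laplacian}
This was observed numerically in \cite[Section 9.4]{BR}, and it follows from Proposition \ref{prop:stability}. For i.i.d.\ Bernoulli($p$) heights, $|\bar F_\eta-\bar F_0|\le Cp^{1/d}$. In the plane, the zero set of $\bar F_0$ is described by an Apollonian circle packing \cite{LPS}, so $\bar F_0$ is not affine. A uniform limit of affine functions is affine. Hence $\bar F_\eta$ is not affine when $p$ is small.

\subsection{Better rates}
We have not obtained an algebraic rate for the odometer when $d\ge3$, and we do not expect the exponent $1/8$ in the plane to be sharp. The probabilistic estimates, \eqref{eq:fluct} and Proposition \ref{prop:cell}, are algebraic in every dimension. The logarithm enters only through the deterministic Lemma \ref{lem:smooth}. If that lemma holds for $d\ge3$ with $r_0(\eps)$ a power of $\eps$, then the proof above gives an algebraic rate in all dimensions.

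\end{document}
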